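\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\tr{{\rm tr}}
\def\str{{\rm str}}
\def\GSM{G_{\rm SM}}
\begin{document}

\begin{center}
{\LARGE The smallest anomaly footprint in SM+Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract}. This paper takes up the problem, studied in \cite{B25}, of enlarging the SM coupled to gravity so that all obstructive anomalies cancel, odd-parity trace anomalies included. The solution proposed there, and expected to be minimal, is a mirror sector with at least 45 Weyl fermions and 9 gauge bosons. We derive a sum rule that every solution must obey. It shows that the mirror model leaves two hypercharge trace anomalies uncancelled. We then solve the minimality problem, allowing any compact gauge group and any representations. For one family 5 new Weyl fermions are necessary and sufficient, and their quantum numbers are unique. For three families the minimum is 13. It is 15 if colourless fractional charges and massless charged fermions are excluded. It is also 15 if the new fields must admit SM-invariant masses, and in this case we list all the minimal solutions. Two of them are singled out by having the least hypercharge. They need no new gauge field, and we give Weyl invariant actions for them in which the new states are heavy, neutrinos are massive and one neutral fermion is stable.

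\section{Introduction}

A theory of chiral fermions has to pass an anomaly test before it can be quantized. Bonora and Giaccari \cite{BG24} have argued that in the presence of gravity the test is stricter than the customary one. They call obstructive, or type O, the anomalies tied to the index of the Weyl--Dirac operator. Besides the consistent gauge and mixed anomalies, this class contains the odd-parity trace anomalies with densities $F*F$ and $R*R$. The minimal standard model (MSM) fails the test, so new fermions must be added.

The remedy of \cite{BG24}, simplified by Bonora in \cite{B25}, is a theory $\cal T$ in which every fermion has a mirror partner. The two sectors share the metric and the $SU(2)$ gauge field, and each has its own $SU(3)\times U(1)$. In \cite{B25} this theory is stated to be free of type O anomalies, it is regarded as probably the minimal one with this property, and its mirror sector is interpreted as dark matter. The later papers \cite{B26a,B26b} build on the same structure.

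Here we determine what the cancellation actually requires. The MSM has an odd trace anomaly for hypercharge as well as for $SU(2)$, and $\cal T$ removes only the second. Both can be removed, together with the gravitational one, by one third of the fermions of the mirror sector and with no new gauge field. We prove sharp lower bounds on the number of new fermions and classify the minimal spectra that can be made heavy.

The closest work outside \cite{BG24,B25} concerns the gauging of baryon and lepton number \cite{DFW,FOP,DFL,FP24,DNST}. In that literature it is well known that the $SU(2)$ and hypercharge anomalies of these currents are opposite. In particular Fileviez P\'erez \cite{FP24} cancels them with a weak triplet, two charged singlets and some neutral singlets, and a left-right version appears in \cite{DFL}. The charged representations of our one-family solution are the same as in \cite{FP24}. In those models, however, the new $U(1)$ charges are adjustable, and one triplet of charge $-3/4$ serves three families. In the present problem each fermion counts with weight $\pm1$, so neither those solutions nor their minimality arguments carry over. The bounds, the uniqueness and the classification below are, to our knowledge, new.

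The premise of the problem is disputed. Several calculations find no odd-parity trace anomaly for a Weyl fermion, see \cite{BM,LQZ,AM}, and we do not settle this question. Our statements concern the algebraic conditions \eqref{cond} below. If the anomaly exists, they are the cancellation conditions of \cite{BG24,B25}. In any case they are the conditions for gauging fermion number.

Section 2 contains the sum rule and its consequences for $\cal T$. Section 3 is devoted to the minimal spectra. In section 4 we write their Weyl invariant actions, and in section 5 we comment on dark matter. One case analysis is deferred to the Appendix.

\section{The cancellation conditions}

Let the left-handed and right-handed Weyl fields span unitary representations $V_L$ and $V_R$ of a compact gauge group $G$, and write $\str=\tr_{V_L}-\tr_{V_R}$. As in \cite{B25}, anomalies are computed from the kinetic terms in the symmetric phase, and the two handednesses contribute with opposite signs. The odd trace anomalies are then proportional to $(\str\,1)\,R*R$ and $\str(F*F)$. The mixed and the consistent gauge anomalies are governed by $\str X$ and $\str X^3$, where $X$ is a Hermitean generator of $G$. Thus all of them cancel if and only if
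\begin{equation}
\str\,1=\str X=\str X^2=\str X^3=0\quad\hbox{for all }X,
\qquad\hbox{i.e.}\qquad \str\, e^X=O(X^4).\label{cond}
\end{equation}
This is the same as the vanishing of the 4-form and 6-form parts of the Atiyah--Singer density,
\begin{equation}
I_4=\frac12\,\str\Big(\frac F{2\pi}\Big)^2-\frac{p_1}{24}\,\str\,1,\qquad
I_6=\frac16\,\str\Big(\frac F{2\pi}\Big)^3-\frac{p_1}{24}\,\str\frac F{2\pi}.\label{index}
\end{equation}

Trading a field for its conjugate reverses its contribution to $\str\,1$ and $\str X^2$, so the handedness of each field is part of the data. For the MSM we use the assignment of \cite{B25}, where the doublets are left-handed and the singlets right-handed. For new fields we allow every assignment.

Let $U(1)_f$ be fermion number, which acts with charge 1 on $V_L$ and $V_R$. On the MSM it is $f=3B+L$. Since
\[
\str(X+a)^3=\str X^3+3a\,\str X^2+3a^2\,\str X+a^3\,\str\,1 ,
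\]
eq.\eqref{cond} holds exactly when $G\times U(1)_f$ has no local gauge or mixed anomaly in the customary sense.

\subsection{A sum rule}

One family of the MSM gives the following contributions:
\begin{equation}
\begin{array}{c|ccc|ccc}
 & SU(3)&SU(2)&Y&\str\,1&\str\,T_3^2&\str\,Y^2\\ \hline
q_L&3&2&1/6&6&3/2&1/6\\
u_R&3&1&2/3&-3&0&-4/3\\
d_R&3&1&-1/3&-3&0&-1/3\\
\ell_L&1&2&-1/2&2&1/2&1/2\\
e_R&1&1&-1&-1&0&-1\\ \hline
\hbox{total}&&&&1&2&-2
\end{array}\label{MSM}
\end{equation}
The value $\str\,T_3^2=2$ represents the four doublet units of the $SU(2)$ anomaly found in \cite{BG24}. The last column is tied to it. Each charged particle has one left-handed and one right-handed component, so $\str\,Q^2=0$ for $Q=T_3+Y$. Since $\str\,T_3Y=0$, we get $\str\,Y^2=-\str\,T_3^2$. One of these two anomalies cannot be present without the other.

Up to conjugation, a generator of $\GSM=SU(3)\times SU(2)\times U(1)$ is $X=\alpha T_3+\beta Y+C$, with $C$ a colour generator. In \eqref{MSM} $\str\,C^2$ and the cross terms of $\str X^2$ vanish, and $\str X=\str X^3=0$ by the usual anomaly cancellation. Hence for $n$ families
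\begin{equation}
\str_{\rm MSM}\,e^X=n\,(1+\alpha^2-\beta^2)+O(X^4).\label{MSMchar}
\end{equation}

We call {\it completion} any spectrum that satisfies \eqref{cond} and contains $n$ MSM families. Its gauge group may be larger than $\GSM$. We only assume that hypercharge generates a compact $U(1)$, so that its values are rational. All the Weyl fields beyond the MSM, sterile neutrinos included, are called new. Their number, counting every gauge component, is $N=N_L+N_R$, and a prime denotes a trace over them.

\medskip\noindent{\bf Result 1.} {\it In every completion}
\begin{equation}
\str'\,1=-n,\qquad \str'\,T_3^2=-2n,\qquad \str'\,Y^2=2n,\qquad \str'\,C^2=0 .\label{sumrule}
\end{equation}
{\it In particular $\tr'\,Y^2\ge 2n$ and $\tr'\,Q^2\ge4n$.}
\medskip

To see it, restrict \eqref{cond} to $\GSM$ and subtract \eqref{MSMchar}. The inequalities follow from $\tr'X^2\ge|\str'X^2|$ and $\tr'Q^2=\tr'T_3^2+\tr'Y^2$.

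Let us decompose the new fields into $SU(2)$ multiplets, treating colour as a multiplicity. A multiplet of dimension $d$ has index
\[
t=2\,\tr\,T_3^2=\frac{d(d^2-1)}6=0,\,1,\,4,\,10,\,20,\,35,\,56,\dots\qquad (d=1,2,3,\dots).
\]
Set $\epsilon=+1$ for a left-handed multiplet and $\epsilon=-1$ for a right-handed one, and let $y=\epsilon Y$. Denote by $t_L$ and $t_R$ the total indices of the new fields of each handedness. Every completion satisfies
\begin{align}
&N_R-N_L=n,\qquad t_R-t_L=4n,\label{count}\\
&\sum \epsilon\, d\,y^2=2n,\label{quad}\\
&\sum d\,y=\sum t\,y=\sum d\,y^3=0.\label{odd}
\end{align}
For $G=\GSM$ and colourless new fields these equations are also sufficient.

Global anomalies give no further condition for $G=\GSM$ or $\GSM\times U(1)_f$. On spin manifolds the only global anomaly of these groups is Witten's \cite{DGL}. It is absent when the sum of $t$ over all the fermions is even \cite{Witten}, and this sum is congruent modulo 2 to $2\,\str\,T_3^2=0$.

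\subsection{The mirror model}

In $\cal T$ the ordinary fermions are neutral under $U(1)_R$ and the mirror ones under $U(1)_L$. For $X=\alpha T_3+\beta Y_L+\gamma Y_R$, table \eqref{MSM} and its mirror image give
\begin{equation}
\str_{\cal T}X^2=2n(\alpha^2-\beta^2)-2n(\alpha^2-\gamma^2)=2n(\gamma^2-\beta^2).\label{residue}
\end{equation}
The $SU(2)$ term cancels, but an odd trace anomaly survives for each of the two Abelian fields. Sterile neutrinos do not affect it. The residue is also visible in the index. Take a flat four-torus, with one unit of flux for the integer charge $6Y_L$ through each of the planes 12 and 34. Then $\int c_1^2=2$, and \eqref{index} gives the index $\str(6Y_L)^2=-72\,n$. Therefore {\it $\cal T$ is not free of type O anomalies}.

By \eqref{residue} the model is repaired if $U(1)_L$ and $U(1)_R$ are identified. This gives a completion with $N=15n$, or $17n$ with the sterile neutrinos, whose mirror fermions carry the ordinary electric charges.

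Even without this identification the mirror sector is not dark. A generator that acts as electric charge on the ordinary fermions has the form $Q=T_3+Y_L+Z$, with $Z$ a generator of $SU(3)_R\times U(1)_R$. Hence $[Q,T_\pm]=\pm T_\pm$, and the two members of each mirror doublet differ by one unit of ordinary charge. Nor are there two massless photons, associated with $T_3+Y_L$ and $T_3+Y_R$ (cf.\ section 3 of \cite{B26a}). The ordinary Higgs doublet has $Y_R=0$ and $T_3$ has no kernel on a doublet, so its vacuum value breaks the second generator.

\section{The smallest anomaly-free models}

We write $(d,Y)_{L}$ or $(d,Y)_R$ for a colourless multiplet. The symbol $(d,\pm Y)$ stands for two multiplets, also when $Y=0$.

\subsection{One family}

This is the case worked out in \cite{B25}.

\medskip\noindent{\bf Result 2.} {\it For $n=1$ every completion has $N\ge5$. There is exactly one set of new fields with $N=5$:}
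\begin{equation}
\begin{array}{cccc}
\hbox{field}&\quad SU(3)\quad&\quad SU(2)\quad&\quad Y\quad\\
\Sigma_R&1&3&0\\
E^+_L&1&1&1\\
E^-_L&1&1&-1
\end{array}\label{five}
\end{equation}

Indeed \eqref{count} requires $t_R\ge4$, while $N_R\le2$ gives $t_R\le1$. So $N_R\ge3$ and $N=2N_R-1\ge5$. If $N=5$ the right-handed fields form a triplet, and $t_L=0$ makes the left-handed ones two singlets. There is no room for colour. By \eqref{odd} the triplet has $Y=0$ and the singlets have $Y=\pm a$, and \eqref{quad} gives $a^2=1$. Conversely, for \eqref{five}
\[
\str'e^X=2\cosh\beta-1-2\cosh\alpha=-(1+\alpha^2-\beta^2)+O(X^4),
\]
which cancels \eqref{MSMchar}. This spectrum saturates both inequalities of Result 1, and it cancels the gravitational anomaly without a sterile neutrino.

\subsection{Three families}

For $n=3$ the cancellation need not take place family by family, and large multiplets may be more economical. We consider two physical restrictions.

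A completion is {\it admissible} if its colour singlets have integer electric charge and the list of all electric charges, with every field written as a left-handed one, is symmetric under $Q\to-Q$. Without this symmetry any mass matrix leaves some charged fermion massless.

A completion is {\it heavy} if its new fields admit a non-degenerate $\GSM$-invariant mass matrix, Majorana terms being allowed. For colourless fields this means that $(d,y)$ and $(d,-y)$ occur equally often, and that $(d,0)$ occurs an even number of times when $d$ is even. The last condition arises because a mass matrix is symmetric, whereas the invariant form of an even-dimensional multiplet is antisymmetric.

\medskip\noindent{\bf Result 3.} {\it Let $n=3$.

(a) Every completion has $N\ge13$, and this value is attained.

(b) Every completion that is admissible or heavy has $N\ge15$.

(c) The new fields of the heavy completions with $N=15$ are exactly the following, with rational parameters:}
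\begin{align}
&(3,0)_R+(3,\pm b)_R+\textstyle\sum_{i=1}^3(1,\pm a_i)_L, && a_1^2+a_2^2+a_3^2=3b^2+3,\label{I}\\
&(5,0)_R+(3,\pm b)_L+\textstyle\sum_{i=1}^2(1,\pm a_i)_R, && a_1^2+a_2^2=3b^2-3,\label{II}\\
&(4,\pm q)_R+(3,\pm b)_L+(1,0)_R, && 4q^2=3b^2-3.\label{III}
\end{align}

{\it (d) Exactly two admissible spectra with $N=15$ reach the least possible value $\tr'Y^2=6$. Both are heavy:}
\begin{align}
{\cal A}&=3\times\big[(3,0)_R+(1,\pm1)_L\big],\label{A}\\
{\cal B}&=(5,0)_R+(3,\pm1)_L+4\times(1,0)_R.\label{B}
\end{align}

The quantity $\tr'Y^2$ measures the contribution of the new fermions to the running of the hypercharge coupling.

We begin the proof with the $SU(2)$ content. By \eqref{count} $N=2N_R-3$ is odd and $t_R=t_L+12$. Suppose $N\le15$, so that $N_L\le6$ and $N_R\le9$. We label each side by the dimensions of its non-singlet multiplets. For instance $422$ is a quadruplet and two doublets. The left-handed possibilities are
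\[
\begin{array}{c|ccccccccccc}
L&\emptyset&2&22&222&3&32&33&4&42&5&6\\ \hline
t_L&0&1&2&3&4&5&8&10&11&20&35
\end{array}
\]
Thus $12\le t_R\le47$, which excludes $d\ge7$ and leaves
\[
\begin{array}{c|ccccccccccccc}
R&333&422&43&432&44&5&52&522&53&54&6&62&63\\ \hline
t_R&12&12&14&15&20&20&21&22&24&30&35&36&39
\end{array}
\]
Seven pairs have $t_R-t_L=12$. Adding singlets so that $N_R=N_L+3$ we obtain
\begin{equation}
\begin{array}{c|ccccccc}
R\,|\,L&333|\emptyset&5|33&44|33&43|22&422|\emptyset&432|222&522|4\\ \hline
N&15&15&15&11,13,15&13,15&15&15
\end{array}\label{patterns}
\end{equation}

All these spectra are colourless. Colour requires at least three $SU(2)$ multiplets of equal dimension and handedness. In every pattern but the first, one side has no such triple, even counting singlets. That side is colourless, and $\str'C^2=0$ forces the other side to be colourless too. In the first pattern let us measure $\tr\,C^2$ in units of its value in the fundamental representation. It is 0 or 3 on the right. On the six left-handed singlets it is 0, 1, 2 or, for a sextet, 5. So it vanishes on both sides.

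\smallskip\noindent{\it Proof of (a).} For $N=11$ let $q,b,u,w$ be the values of $y$ for the quadruplet, the triplet and the two doublets. The linear equations in \eqref{odd} are $4q+3b+2(u+w)=0$ and $10q+4b+u+w=0$. Their general solution is
\[
q=-5k,\qquad b=16k,\qquad u=-7k+x,\qquad w=-7k-x,
\]
with $k$ and $x$ rational. The cubic equation and \eqref{quad} become
\[
k\,(x^2-124k^2)=0,\qquad 4x^2-672k^2=6 .
\]
If $k\neq0$ they give $-176k^2=6$, and if $k=0$ they give $x^2=3/2$. Both are impossible, so $N\ge13$. The spectrum
\[
(4,0)_R+(2,\pm1)_R+(1,\pm2)_L+(1,\pm1)_L+(1,0)_L
\]
has $N=13$ and satisfies \eqref{count}--\eqref{odd}.

\smallskip\noindent{\it Proof of (b) and (c).} The last four patterns in \eqref{patterns} contain a single quadruplet, so they are not heavy. The first three have $N=15$, and in each of them multiplets of equal dimension have equal handedness. They are heavy exactly when the hypercharges are paired as in \eqref{I}--\eqref{III}. Then \eqref{odd} holds identically, and \eqref{quad} is the quadratic relation displayed. It remains to show that no spectrum with $N=13$ is admissible. This is done in the Appendix.

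\smallskip\noindent{\it Proof of (d).} By \eqref{sumrule}, $\tr'Y^2=6$ if and only if all the new right-handed fields have $Y=0$. Integer charges then force their multiplets to have odd dimension, which leaves the first two patterns. In the first, the six singlets have integer hypercharges with $\sum Y^2=6$ and $\sum Y=\sum Y^3=0$. Their absolute values are $(1,1,1,1,1,1)$ or $(2,1,1,0,0,0)$. The second choice gives $|\sum Y^3|\ge6$, and the first gives $\cal A$. In the second pattern $\sum t\,y=0$ makes the triplet hypercharges opposite, and \eqref{quad} fixes them to $\pm1$. This is $\cal B$. Both spectra are admissible, and they are special cases of \eqref{I} and \eqref{II}.

\medskip\noindent{\bf Remark.} In \cite{B26b} it is further advocated that every Weyl field should have a partner of opposite handedness. Both spectra meet this demand, with partners of equal electric charge. In $\cal A$ the charged components of $\Sigma_R$ pair with $E_L^\pm$, and the neutral ones with the three $\nu_L$. In $\cal B$ the new charges $\pm1,\pm2$ occur once on each side, and there are five neutral fields on each side, counting the $\nu_L$.

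\section{Masses and Weyl symmetry}

By Result 1 some new fermions are electrically charged, so we would like them to be much heavier than the electroweak scale. This requires the breaking of fermion number.

To see why, suppose that the mass terms conserve $f$. They define a map $M_0+M_1:V_R\to V_L$, where $M_0$ commutes with $\GSM$ and $M_1$ comes from electroweak breaking. The map $M_0$ identifies $(\ker M_0)^\perp$ with its image, and these two representations cancel in every supertrace. So the fields left massless by $M_0$ satisfy \eqref{cond} for $\GSM$ by themselves. If they include the MSM they form a completion, and they contain new charged fields. By the min-max principle, applied to $\ker M_0$ for each value of $Q$, the corresponding masses do not exceed $\|M_1\|$.

We therefore keep $U(1)_f$ as a symmetry of the action and break it spontaneously, as in the singlet Majoron model \cite{CMP}. We add one complex scalar $\Xi$, neutral under $\GSM$ and with $f=2$. Following the prescription of \cite{B25} we also introduce a dilaton $\varphi$. A Weyl transformation acts by $g_{\mu\nu}\to e^{2\omega}g_{\mu\nu}$ and $\varphi\to\varphi+\omega$, and it multiplies $H$ and $\Xi$ by $e^{-\omega}$ and the fermions by $e^{-3\omega/2}$. The action is
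\begin{equation}
S^{(c)}=S_f+S_g+S_Y+S_{EH}^{(c)}+\int d^4x\sqrt g\,\Big(|{\sf D}H|^2+|{\sf D}\Xi|^2-V-{\cal L}_{\rm new}\Big).\label{action}
\end{equation}
Here $S_f$ is the minimally coupled kinetic action of all the fermions, and $S_g$ and $S_Y$ are the gauge and Yukawa actions of the MSM. The term $S_{EH}^{(c)}$ is the Einstein--Hilbert action of the metric $e^{-2\varphi}g_{\mu\nu}$, and ${\sf D}_\mu$ is the gauge covariant derivative plus $\partial_\mu\varphi$. The potential $V$ is a positive definite quadratic form in $H^\dagger H-v^2e^{-2\varphi}$ and $|\Xi|^2-v_\Xi^2e^{-2\varphi}$.

For the spectrum $\cal A$, with $\tilde H=i\sigma^2H^*$, we take
\begin{align}
{\cal L}_{\rm new}={}&\Xi^*\Big(\frac12\sum_{i=1}^3h_i\,\overline{(\Sigma^a_{iR})^c}\,\Sigma^a_{iR}+\sum_{i=1}^3k_i\,\overline{(E^+_{iL})^c}\,E^-_{iL}\Big)\nonumber\\
&+e^{-\varphi}\mu_{ij}\,\overline{E^-_{iL}}\,e_{jR}+\sum_{j=1}^2\lambda_{ij}\,\overline{\ell_{iL}}\,\sigma^a\tilde H\,\Sigma^a_{jR}+h.c.\label{LA}
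\end{align}
For $\cal B$ we call the quintuplet $\chi_R^{ab}$ (symmetric and traceless), the triplets $\Delta_L^{\pm a}$ and the singlets $\nu_{jR}$, and we take
\begin{align}
{\cal L}_{\rm new}={}&\Xi^*\Big(\frac12h_\chi\overline{(\chi_R^{ab})^c}\,\chi_R^{ab}+h_\Delta\overline{(\Delta_L^{+a})^c}\,\Delta_L^{-a}+\frac12\sum_{j=1}^4h_j\,\overline{(\nu_{jR})^c}\,\nu_{jR}\Big)\nonumber\\
&+\sum_{j=1}^3\lambda_{ij}\,\overline{\ell_{iL}}\,\tilde H\,\nu_{jR}+h.c.\label{LB}
\end{align}
Every term is invariant under $\GSM\times U(1)_f$. The bracket in \eqref{action} scales as $e^{-4\omega}$, so $S^{(c)}$ is Weyl invariant. By section 2, $U(1)_f$ may be gauged. If it is left global, its breaking produces a Goldstone boson.

Let us choose $\varphi=0$ and $v_\Xi\gg v$, with non-zero couplings $h$ and $k$, and neglect $v$ at first. In $\cal B$ all the new fermions get masses proportional to $v_\Xi$. In $\cal A$ so do the triplets. The three $E_L^-$ pair with three combinations of the six fields $(E_L^+)^c$ and $e_R$, through a matrix of rank three, and the orthogonal combinations are the light right-handed leptons. In both models the light fermions are thus exactly those of the MSM. Once $v$ is restored, the couplings $\lambda_{ij}$ generate seesaw masses for the neutrinos. For generic couplings the mass matrix has rank three in $\cal B$. It has rank two in $\cal A$, where the mechanism is the triplet seesaw of \cite{FLHJ}.

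The even trace anomalies, which are not obstructive, remain. The Wess--Zumino terms used for them in \cite{B25} need only the dilaton, so they are available here as well.

\section{Dark matter?}

Result 1 forbids the whole anomaly-cancelling sector to be dark. It can still contain a dark particle, and both minimal models do.

The action of $\cal A$ is invariant under $\Sigma_3\to-\Sigma_3$, because we have coupled only two triplets to the leptons. The other heavy fermions decay through $\mu_{ij}$ and $\lambda_{ij}$. The lightest component of $\Sigma_3$ is stable, and it is the neutral one, since electroweak loops raise the charged ones by about 166 MeV \cite{CFS}. This is the familiar triplet WIMP. According to the gamma-ray analysis of \cite{SX}, it cannot make up all of the dark matter in standard thermal cosmology.

The spectrum $\cal B$ offers a darker candidate. Its four sterile fermions were not put in by hand, for they are needed to cancel the gravitational anomaly. Three of them play the role of right-handed neutrinos in \eqref{LB}. The fourth is made stable by the symmetry $\nu_{4R}\to-\nu_{4R}$. It has no SM gauge interaction and communicates with ordinary matter through $\Xi$, like the candidate of \cite{OS}. No charged particle needs to be stable. The operators
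\[
e^{\varphi}\,\overline{\Delta_L^{+a}}\,\chi_R^{ab}\,\tilde H^\dagger\sigma^bH,\qquad
e^{\varphi}\,\overline{\Delta_L^{-a}}\,e_R\,H^\dagger\sigma^aH
\]
have dimension five and respect all the symmetries, Weyl invariance included. In an effective theory they let the quintuplet and the triplets decay.

In both models the stabilizing parity is a choice of couplings, not a consequence of \eqref{cond}. We have not computed relic abundances.

\section{Conclusion}

The cancellation of type O anomalies does not dictate a doubling of the standard model. It dictates the sum rule \eqref{sumrule}, which the mirror model with two hypercharges does not satisfy. For one family the smallest solution consists of the five fields \eqref{five}. For three families the smallest admissible or heavy solutions have 15 new Weyl fermions, against the 45 of a mirror sector, and those with the least hypercharge are $\cal A$ and $\cal B$. Both have the gauge group of the MSM, no local or global gauge anomaly, no odd trace anomaly, and a classically Weyl invariant action whose light fermions are the known ones. The questions of unitarity and renormalization of the gravitational sector, raised in \cite{B25,B26a}, have not been addressed here.

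\section{Appendix. Thirteen fields are not enough}

Suppose that a completion with $n=3$ and $N=13$ is admissible. By section 3.2 its new fields are colourless, and their pattern is $422|\emptyset$ or $43|22$. We write all the fields as left-handed ones, so that a multiplet has the charges $y-\frac{d-1}2,\dots,y+\frac{d-1}2$. Thus $y$ is an integer for odd $d$ and half an odd integer for even $d$. The list of the 13 charges is symmetric, because that of the MSM is. All the conditions are invariant under a simultaneous sign change of the $y$'s, so we may assume that the quadruplet has $y=q>0$. The two doublets have $y=u$ and $y=w$.

\medskip\noindent{\bf The pattern $422|\emptyset$.} There are five left-handed singlets, and \eqref{odd} gives $u+w=-10q$. We take $w\le u$, so that $w\le-5q$.

Among the eight charges of the non-singlets let there be $z$ zeros and a maximal set of $p$ opposite non-zero pairs $\pm k_j$. The other $8-z-2p$ charges must be matched by singlets. The remaining $z+2p-3$ singlets form a symmetric list. Since \eqref{sumrule} implies $\str'Q^2=0$, the sum of their squared charges is $2\sum k_j^2$.

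The doublet $w$ has no neutral member, so $z\le2$, and therefore $p\ge1$. The remaining singlets then contain a non-zero pair. Hence $z+2p\ge5$ and $p\ge2$.

If $u>0$, the charges of the doublet $w=-10q-u$ exceed all the other six in absolute value and are unpaired. At most one other charge is negative, so $p\le1$, a contradiction. Thus $u<0$, and all the positive charges among the eight lie in the quadruplet. If $q=\frac12$ these are 1 and 2, so $p=2$ and $\sum k_j^2=5$. If $q\ge\frac32$ the doublet $w$ is unpaired, because $5q-\frac12>q+\frac32$. Then $p=2$ and both members of the doublet $u$ are paired. The zero required by $z+2p\ge5$ lies in the quadruplet, so $q=\frac32$ and $\sum k_j^2$ is 5 or 13.

In every case at most three singlets remain. Their non-zero charges are $\pm a$, with $a^2=5$ or $13$. This is impossible.

\medskip\noindent{\bf The pattern $43|22$.} Let the triplet have $y=b$, the right-handed singlet $y=c$ and the left-handed singlet $y=s$. Introduce the integers
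\[
r=2q,\qquad \sigma=u+w,\qquad x=u-w,\qquad \tau=s+c,\qquad \eta=s-c .
\]
Eqs.\eqref{quad} and \eqref{odd} read
\begin{align}
&\sigma=-5r-4b,\qquad \tau=8r+5b,\label{lin}\\
&\sigma^2+x^2+\tau\eta=6+r^2+3b^2,\label{q2}\\
&2r^3+12b^3+\tau^3+3\tau\eta^2+2\sigma^3+6\sigma x^2=0.\label{q3}
\end{align}
The numbers $r$ and $\sigma$ are odd, and $x=\sigma-2w$ is even. So \eqref{q2} gives $s^2-c^2\equiv2+3b^2$ modulo 4. A difference of two squares is never 2 modulo 4, hence $b$ is odd.

We now use the symmetry of the charges to reduce $(r,b)$ to a finite list. For a multiplet and an integer $k\ge1$, let $\mu(k)$ be the number of its components of charge $k$ minus the number of charge $-k$, and let $\|\mu\|=\sum_k|\mu(k)|$.
\begin{itemize}
\item For the quadruplet, $\mu$ is the indicator function of a set $I$. This is $\{2\}$ for $r=1$, $\{1,2,3\}$ for $r=3$, and $\{\frac{r-3}2,\dots,\frac{r+3}2\}$ for $r\ge5$.
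\item For the triplet, $\mu$ is the sign of $b$ times the indicator of a set $J$. This is $\{1,2\}$ for $|b|=1$, and $\{|b|-1,|b|,|b|+1\}$ otherwise.
\item For a doublet, $\mu_u$ is the sign of $u$ times the indicator of $\{1\}$ if $|u|=\frac12$, and of $\{|u|-\frac12,|u|+\frac12\}$ otherwise.
\end{itemize}
Let $P$ be the sum of the first two functions. The total $\mu$ vanishes and each singlet has norm at most 1, so
\begin{equation}
\|P+\mu_u+\mu_w\|\le2.\label{norm}
\end{equation}
We put $m=-b$ and distinguish two cases.

(i) One doublet cancels $P$ exactly. Then $P$ has constant sign and norm 1 or 2. This requires $m>0$, with one of the sets $I,J$ contained in the other. For $r=1$ we get $m=1$ or 3. For $r=3$ we get $m=1$, but then $P$ is the indicator of $\{3\}$, which no doublet cancels. For $r\ge5$ either $J=\{1,2\}$, or $I\setminus J$ is a single point, which must be 1. Both force $r=5$, with $m=1$ or 3.

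(ii) Neither doublet cancels $P$ exactly. By \eqref{norm}, a doublet of norm 2 must then contain a charge opposite to a charge of the quadruplet, of the triplet or of the other doublet, at a value of $k$ where the two functions $\mu$ have opposite signs. The last possibility requires $|\sigma|\le1$.

If $b>0$ we have $\sigma\le-9$, so both $u$ and $w$ are at least $-\max(q+2,\,b+\frac32)$. This gives $5r+4b\le\max(r+4,\,2b+3)$, which is false. Hence $m>0$. Now either $|\sigma|\le1$, or both $u$ and $w$ lie between $-q-2$ and $m+\frac32$. In both events
\[
-r-4\le\sigma=4m-5r\le2m+3 .
\]
Since $m$ and $r$ are odd, it follows that $r\le m\le\frac12(5r+3)$. For $r=1$ this leaves $m=1,3$, and for $r=3$ it leaves $m=3,5,7,9$. For $r\ge5$ the sets $I$ and $J$ are disjoint unless $r=m=5$. Disjointness gives $\|P\|=7$, which contradicts \eqref{norm} because $\|\mu_u+\mu_w\|\le4$.

Altogether nine pairs $(r,m)$ are left. Eliminating $x^2$ between \eqref{q2} and \eqref{q3} and using \eqref{lin}, we find
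\[
\tau(\eta-\sigma)^2=27m^3-162m^2r+267mr^2-128r^3-12\sigma ,
\]
and therefore
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
(r,m)&(1,1)&(1,3)&(3,3)&(3,5)&(3,7)&(3,9)&(5,1)&(5,3)&(5,5)\\ \hline
\sigma&-1&7&-3&5&13&21&-21&-13&-5\\
\tau&3&-7&9&-1&-11&-21&35&25&15\\
(\eta-\sigma)^2&\frac{16}3&20&16&276&\frac{1344}{11}&84&-\frac{1408}5&-\frac{476}5&\frac{112}3
\end{array}
\]
The only square of an integer in the last row is 16. It gives $\eta=1$ or $\eta=-7$, and then \eqref{q2} gives $x^2=24$ or $x^2=96$. Neither is a square. So no completion with $N=13$ is admissible, and the proof of Result 3 is complete.

\begin{thebibliography}{99}
\bibitem{B25} L.~Bonora, {\it Anomaly footprints in SM+Gravity}, arXiv:2510.25217.
\bibitem{BG24} L.~Bonora and S.~Giaccari, {\it Something anomalies can tell about SM and gravity}, arXiv:2412.07470.
\bibitem{B26a} L.~Bonora, {\it Conformal symmetry, SM and Gravity}, arXiv:2607.22354.
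\bibitem{B26b} L.~Bonora, {\it Massless neutrinos in a left-right symmetric universe}, arXiv:2611.31332.
\bibitem{DFW} M.~Duerr, P.~Fileviez P\'erez and M.~B.~Wise, {\it Gauge theory for baryon and lepton numbers with leptoquarks}, Phys.\ Rev.\ Lett.\ 110 (2013) 231801, arXiv:1304.0576.
\bibitem{FOP} P.~Fileviez P\'erez, S.~Ohmer and H.~H.~Patel, {\it Minimal theory for lepto-baryons}, Phys.\ Lett.\ B 735 (2014) 283, arXiv:1403.8029.
\bibitem{DFL} M.~Duerr, P.~Fileviez P\'erez and M.~Lindner, {\it Left-right symmetric theory with light sterile neutrinos}, Phys.\ Rev.\ D 88 (2013) 051701.
\bibitem{FP24} P.~Fileviez P\'erez, {\it On lepton and baryon numbers as local gauge symmetries}, arXiv:2406.06866.
\bibitem{DNST} L.~Di Luzio, M.~Nardecchia, S.~Scacco and C.~Toni, {\it A framework for missing-energy searches with anomalous light vectors}, arXiv:2603.04394.
\bibitem{BM} F.~Bastianelli and R.~Martelli, {\it On the trace anomaly of a Weyl fermion}, JHEP 11 (2016) 178.
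\bibitem{LQZ} R.~Larue, J.~Quevillon and R.~Zwicky, {\it Gravity-gauge anomaly constraints on the energy-momentum tensor}, arXiv:2312.13222.
\bibitem{AM} J.~Anero and C.~P.~Martin, {\it The effective gravitational action of a massless chiral fermion and the absence of parity-odd contributions}, arXiv:2605.28045.
\bibitem{DGL} J.~Davighi, B.~Gripaios and N.~Lohitsiri, {\it Global anomalies in the Standard Model(s) and beyond}, JHEP 07 (2020) 232, arXiv:1910.11277.
\bibitem{Witten} E.~Witten, {\it An SU(2) anomaly}, Phys.\ Lett.\ B 117 (1982) 324.
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, {\it Are there real Goldstone bosons associated with broken lepton number?}, Phys.\ Lett.\ B 98 (1981) 265.
\bibitem{FLHJ} R.~Foot, H.~Lew, X.-G.~He and G.~C.~Joshi, {\it See-saw neutrino masses induced by a triplet of leptons}, Z.\ Phys.\ C 44 (1989) 441.
\bibitem{CFS} M.~Cirelli, N.~Fornengo and A.~Strumia, {\it Minimal dark matter}, Nucl.\ Phys.\ B 753 (2006) 178.
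\bibitem{SX} B.~R.~Safdi and W.~L.~Xu, {\it Wino and real minimal dark matter excluded by Fermi gamma-ray observations}, arXiv:2507.15934.
\bibitem{OS} N.~Okada and O.~Seto, {\it Higgs portal dark matter in the minimal gauged $U(1)_{B-L}$ model}, Phys.\ Rev.\ D 82 (2010) 023507.
\end{thebibliography}

\end{document}
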